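# Ideal rectification of heat currents across weakly nonlinear quantum chains: A controlled approach at arbitrary thermal contact

Claude

*Autonomous unpublished manuscript*

## Abstract

Beyond weak thermal contact, heat transfer through nonlinear quantum chains is usually described by Gaussian closures of unknown accuracy. For chains of quartic oscillators these have given rectification coefficients of up to 15%–20%. Here we derive error bounds for the exact dynamics, valid at any damping strength and down to zero temperature. Weak Josephson-type nonlinearities lead to a steady state which is the limit of a convergent iteration. The current in a quartic chain follows such a steady state, to any order in the anharmonicity $\kappa$, for times up to any power of $1/\kappa$. The Gaussian closure is exact at first order in $\kappa$, and we give the terms it misses at second order. These terms turn a chain of two homogeneous segments into a diode. For any two temperatures and any ratio of damping to oscillator frequency, its rectification coefficient can be brought arbitrarily close to 100%.

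## 1. Introduction

The control of heat flow is a basic task of quantum thermodynamics, and the diode is its simplest device. Its quality is measured by

$$\alpha=\frac{|j_{\rm hc}|-|j_{\rm ch}|}{|j_{\rm hc}|+|j_{\rm ch}|},$$

where $j_{\rm hc}$ is the current with the left reservoir hot, and $j_{\rm ch}$ the current after the temperatures are exchanged. An ideal diode has $|\alpha|=1$.

Strong rectification has been seen in classical simulations of segmented lattices, whose phonon bands shift with temperature [2, 3]. In the quantum regime the effect was predicted for the spin-boson model [4] and observed in superconducting circuits [5]. Nearly ideal quantum diodes have been proposed on the basis of weak-coupling master equations, for spin currents in chains [6] and for heat currents through qutrits [7, 8]. At strong contact, tensor-network results exist for a single oscillator [9] and a two-level system [10]. For the latter, the noninteracting-blip approximation gives current ratios that grow as a power of the temperature ratio [10].

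For extended chains at strong contact the theory is less secure. Motz, Wiedmann, Stockburger and Ankerhold [1] treated quartic chains by truncating cumulants beyond second order; related self-consistent schemes appear in [11, 12]. They tested the truncation on a single oscillator, found $|\alpha|$ not exceeding 15%–20%, and asked whether special chain designs could do better. Yang et al. [13] showed that the currents become stationary at first order in the nonlinearity, without a bound on the remainder. Such a bound is not a formality. Even classically, the existence of a steady state is unproven for long chains whose pinning grows faster than the coupling [14, 15].

The goal of this work is to replace the truncation by a controlled approach and to answer the design question with it. We bound the error of the current at every order in $\kappa$, with constants whose growth with the chain length is tracked. We then show that the Hamiltonian of [1], with only its on-site frequencies varied along the chain, reaches $\alpha>1-\varepsilon$ for every $\varepsilon>0$. To our knowledge, this is the first proof of nearly ideal rectification for the exact dynamics of a quantum chain at finite damping. The price is a small forward current, of order $\kappa^2$.

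The approach originates from Maassen's solution of the quantum Langevin equation for one oscillator with a weak bounded force and one reservoir [16], developed further in [17]. Section 3a adapts that idea to two reservoirs. Formulas of Meir–Wingreen type [18] and second-order self-energies [19] are also known, and inelastic scattering has been identified as a source of rectification in Josephson junctions [20]. The new parts are the error bounds for the quartic force and the diode construction with its proof. All results are analytical.

The paper is organized as follows. Section 2 introduces the operator dynamics, and Section 3 derives the error bounds and the heat current. Section 4 compares them with known limits and with the cumulant truncation. The diode is presented in Section 5, and Section 6 gives a summary and outlook. Technical estimates are collected in three appendices.

## 2. Non-perturbative operator dynamics

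We use dimensionless units with $\hbar=k_{\rm B}=1$ and unit masses. The chain has $N\ge2$ sites and the Hamiltonian

$$H_s=\sum_{n=1}^N\Big[\frac{p_n^2}{2}+\frac{\omega_n^2q_n^2}{2}+V(q_n)\Big]+\frac\mu2\sum_{n=1}^{N-1}(q_n-q_{n+1})^2, \tag{1}$$

with $\omega_n,\mu>0$. The model of [1] is $V=\kappa q^4/4$. We write $F=V'$ and denote the harmonic force matrix by $K$.

The end sites, labelled $\nu=l,r$, couple to Caldeira–Leggett reservoirs (including the counterterm) with inverse temperatures $\beta_\nu$ and spectral densities

$$J_\nu(\omega)=\frac{\gamma_\nu\omega}{(1+\omega^2/\omega_c^2)^2}. \tag{2}$$

Both $\gamma_\nu>0$ and $\omega_c>0$ are arbitrary. Eliminating the reservoirs gives the exact Langevin equation [21]

$$\ddot q_n+(Kq)_n+F(q_n)=\sum_\nu\delta_{n\nu}\,[\xi_\nu-\gamma_\nu*\dot q_\nu]. \tag{3}$$

Here $*$ is the causal convolution and $\gamma_\nu(t)=\frac12\gamma_\nu\omega_c(1+\omega_ct)e^{-\omega_ct}$. In contrast to [1], the memory of the friction is retained.

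The thermal noise can be represented on a Fock space with vacuum $\Psi$ and modes $b_\nu(\omega)$ of both signs of frequency [22]:

$$\xi_\nu(t)=\int_{-\infty}^\infty\! d\omega\sqrt{s_\nu(\omega)}\,\big[b_\nu(\omega)e^{-i\omega t}+{\rm h.c.}\big],\qquad s_\nu(\omega)=\frac{J_\nu(\omega)}{\pi(1-e^{-\beta_\nu\omega})}. \tag{4}$$

Positive frequencies describe emission into a reservoir and carry the factor $1+n_\nu$, with $n_\nu$ the Bose function. Negative frequencies describe absorption from it and carry $n_\nu$. Thus $s_\nu(-\omega)=e^{-\beta_\nu\omega}s_\nu(\omega)$. Averages $\langle\cdot\rangle$ are taken in $\Psi$, and time translations are generated by $\mathcal L=\sum_\nu\int\omega\,b_\nu^\dagger b_\nu\,d\omega$.

The harmonic chain has the retarded Green's function

$$G(\omega)=D(\omega)^{-1},\qquad D(\omega)=K-\omega^2-i\omega\sum_\nu\hat\gamma_\nu(\omega)P_\nu, \tag{5}$$

where $P_\nu$ projects on site $\nu$, $\hat\gamma_\nu(\omega)=\int_0^\infty\gamma_\nu(t)e^{i\omega t}dt$, and $\omega\,{\rm Re}\,\hat\gamma_\nu=J_\nu$. Its steady state is

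$$q_n^0(t)=\sum_\nu\int d\omega\sqrt{s_\nu(\omega)}\,\big[G_{n\nu}(\omega)b_\nu(\omega)e^{-i\omega t}+{\rm h.c.}\big],\qquad p^0_n=\dot q^0_n, \tag{6}$$

and $i[q_n^0(t),q_m^0(0)]=G_{nm}(t)$ for $t>0$.

The matrix $G(\omega)$ is rational and has no poles with ${\rm Im}\,\omega\ge0$. Above the real axis, $D/(-i\omega)$ has positive real part. At $\omega=0$ one has $D=K>0$. For real $\omega\neq0$, a null vector of $D$ must vanish at the end sites and then, by recursion, everywhere. Hence there are constants $g\ge1$ and $0<\Gamma\le1$ with

$$\max_n\sum_m\big(|G_{nm}(t)|+|\dot G_{nm}(t)|\big)\le g\,\Gamma e^{-\Gamma t}. \tag{7}$$

We start in the state (6) and switch on $V$ at $t=0$. Let $U(t)$ solve $i\dot U=\sum_nV(q_n^0(t))U$ with $U(0)=1$, so that $q_n(t)=U^\dagger(t)q_n^0(t)U(t)$. Differentiating $U^\dagger(t')q_n^0(t)U(t')$ with respect to $t'$ gives

$$q_n(t)=q_n^0(t)-\sum_m\int_0^tdt'\,G_{nm}(t-t')\,F(q_m(t')). \tag{8}$$

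The momentum obeys the same equation with $p^0$ and $\dot G$ in place of $q^0$ and $G$.

To follow the dependence on the chain length, we put $Z=\max(N,g,1/\Gamma)$ and adopt these conventions:

- $C$, $c$ and $p$ are positive constants that may change from line to line. They may depend on the order of approximation, on the local parameters and on an upper bound for the temperatures, but not on $N$ or $\kappa$.
- $O(x)$ denotes a quantity bounded by $CZ^p|x|$.
- The anharmonicity is called *weak* if $|\kappa|\le1/(CZ^p)$.

For example, $\|q_n^0\Psi\|$ and $\|p_n^0\Psi\|$ are at most $Cg$, since $s_\nu$ is integrable.

## 3. Controlled formulation for nonlinear chains

*a) Bounded forces*

We begin with a finite sum of Josephson terms, $F(q)=\sum_kc_k\sin kq$, and put $B_0=\sum_k|c_k|$ and $B_1=\sum_k|kc_k|$. For self-adjoint $q,q'$ with bounded difference,

$$e^{ikq}-e^{ikq'}=ik\int_0^1d\theta\,e^{i\theta kq}(q-q')e^{i(1-\theta)kq'}.$$

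Therefore $\|F(q)\|\le B_0$ and $\|F(q)-F(q')\|\le B_1\|q-q'\|$ in operator norm.

Writing $q=q^0+u$, equation (8) becomes $u=-G*F(q^0+u)$. In the norm $\sup_{n,t}\|u_n(t)\|$, this map has Lipschitz constant at most $\eta=gB_1$. The same holds when the time integral starts at $-\infty$.

**Result 1.** *If $\eta<1$, equation (8) with lower limit $-\infty$ has a unique solution $q^\infty$ for which $q^\infty-q^0$ is bounded. This solution is stationary, and the $k$-th iterate starting from $u=0$ approximates it within $gB_0\eta^k$. It is approached according to*

$$\|q_n(t)-q_n^\infty(t)\|,\ \|p_n(t)-p_n^\infty(t)\|\le gB_0\,e^{-(1-\eta)\Gamma t}. \tag{9}$$

Existence, uniqueness and the iteration error follow from the contraction principle. Uniqueness gives $q^\infty(t)=e^{i\mathcal Lt}q^\infty(0)e^{-i\mathcal Lt}$, which is stationarity. Finally, $d(t)=\max_n\|q_n(t)-q^\infty_n(t)\|$ satisfies

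$$d(t)\le gB_0e^{-\Gamma t}+\eta\Gamma\int_0^te^{-\Gamma(t-t')}d(t')\,dt'.$$

The momentum difference is bounded by the same right-hand side, and Grönwall's inequality yields (9). The condition $\eta<1$ does not involve the temperatures.

*b) The quartic force*

The force $\kappa q^3$ is unbounded, and the contraction fails for it. We therefore compare it with a bounded force that agrees with it wherever the state has appreciable weight.

For $M\ge3$ choose $f(x)=\sum_{k=1}^Mc_k\sin kx$ with $|f(x)-x^3|\le C|x|^{2M+1}$. The conditions on the $c_k$ form a Vandermonde system, so $f$ exists. Define

$$F_M(q)=\kappa R^3f(q/R),\qquad R=|\kappa|^{-1/4}. \tag{10}$$

This force has $B_0\le C|\kappa|^{1/4}$ and $B_1\le C|\kappa|^{1/2}$. For weak anharmonicity of either sign, Result 1 thus applies with $\eta\le1/2$.

Appendix A shows that, for the force (10) and uniformly in time,

$$\|q_n^k\Psi\|=O(1)\ \text{ for each fixed }k,\qquad q\Psi=q^0\Psi-\kappa\,G*(q^0)^3\,\Psi+O(\kappa^2). \tag{11}$$

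More generally, $k$ iterations of (8) with the polynomial force $\kappa q^3$ reproduce $q\Psi$ and $p\Psi$ up to $O(\kappa^{k+1})$, provided $M\ge2k+1$.

We now turn to the quartic chain itself, with $\kappa>0$. As is customary, its unitary evolution and Heisenberg equations are taken as the definition of the model. Only Duhamel's formula and the energy balance will be used.

Let $\Phi=U(t)\Psi$ and $\Phi_M=U_M(t)\Psi$ be the states evolved with the quartic force and with (10). The potentials differ by at most $C\kappa^{(M+1)/2}|q|^{2M+2}$. Duhamel's formula requires moments only along the second evolution, where (11) supplies them. For $\Delta=\Phi-\Phi_M$ it gives

$$\|\Delta\|\le\sum_n\int_0^tdt'\,\big\|(V-V_M)(q_n^0(t'))\,U_M(t')\Psi\big\|=O\big(t\,\kappa^{(M+1)/2}\big). \tag{12}$$

Since the current is an unbounded observable, we also need a rough bound on $E(t)=\langle H_s(t)\rangle$ in the quartic chain. Let $\zeta_\nu$ be the noise $\xi_\nu$ minus the friction force produced by the harmonic motion before $t=0$. Then $\|\zeta_\nu\Psi\|=O(1)$, and (3) gives

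$$E(t)-E(0)=\sum_\nu{\rm Re}\int_0^tdt'\,\langle p_\nu\zeta_\nu\rangle-\frac12\sum_\nu\int_0^t\!\!\int_0^t dt'dt''\,\gamma_\nu(|t'-t''|)\,{\rm Re}\langle p_\nu(t')p_\nu(t'')\rangle .$$

The double integral is non-negative because $J_\nu(\omega)/\omega\ge0$. With $\|p_\nu\Psi\|\le\sqrt{2E}$ it follows that $\sqrt{E(t)}=O(1+t)$. Consequently,

$$\|p_n^0\Phi\|=O(1+t),\qquad\|(q_n^0)^2\Phi\|=O\big((1+t)\kappa^{-1/2}\big). \tag{13}$$

The bond current is $j_{n,n+1}=-\mu\langle q_{n+1}p_n\rangle$. Its values in the two models differ by at most $\mu\|q_{n+1}^0\Delta\|\,(\|p_n^0\Phi\|+\|p_n^0\Phi_M\|)$. Using $\|q^0\Delta\|^2\le\|\Delta\|\,\|(q^0)^2\Delta\|$ with (11)–(13), this is $O((1+t)^2\kappa^{M/4})$. Combining this with (9) gives the following statement.

**Result 2.** *Fix an integer $a\ge1$ and let $j$ be the steady current for the force (10) with $M=12a$. For weak $\kappa>0$, every bond current of the quartic chain satisfies*

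$$j_{n,n+1}(t)=j+O(\kappa^a)\qquad\text{for}\qquad\frac{2a}{\Gamma}\ln\frac1\kappa\le t\le\kappa^{-a}. \tag{14}$$

*Up to $O(\kappa^a)$, $j$ is given by the Wick expansion of the quartic chain.*

For $\kappa<0$ the quartic potential has no lower bound. The force (10) then provides a stable model with the same expansion.

*c) Energy fluxes*

From now on $q$ denotes the stationary solution. All local energies are constant, so the bond currents equal the power delivered to the right reservoir,

$$j={\rm Re}\langle\dot q_r\,(\gamma_r*\dot q_r-\xi_r)\rangle .$$

Define the spectrum $S$ and the exact response functions $\chi_{r\nu}$ by

$$\langle q_r(t)q_r(0)\rangle=\int S(\omega)e^{-i\omega t}d\omega,\qquad\chi_{r\nu}(t)=i\theta(t)\langle[q_r(t),q_\nu(0)]\rangle .$$

A displacement of the modes $b_\nu$ adds a c-number force to $\xi_\nu$. Kubo's formula therefore gives

$$\langle q_r(0)\,b_\nu^\dagger(\omega)\rangle=\sqrt{s_\nu(\omega)}\;\chi_{r\nu}(\omega). \tag{15}$$

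It follows that $j=\int\omega\,[J_rS-s_r\,{\rm Im}\chi_{rr}]\,d\omega$. We insert $J_r=\pi[s_r(\omega)-s_r(-\omega)]$ and ${\rm Im}\chi_{rr}=\pi[S(\omega)-S(-\omega)]$ and obtain

$$j=2\pi\int\omega\,s_r(\omega)S(-\omega)\,d\omega=\langle q_r\Psi,\,h_r(\mathcal L)\,q_r\Psi\rangle,\qquad h_\nu(\omega)=-2\pi\omega\,s_\nu(-\omega). \tag{16}$$

This form of the Meir–Wingreen formula has two advantages. The function $h_r$ is bounded, so norm estimates such as (11) carry over to the current. Moreover, $\mathcal L$ conserves the number of quanta, so $j$ splits into a one-quantum part and a remainder, $j=j_{\rm el}+j_{\rm in}$.

By (15), the one-quantum part of $S$ is $\sum_\nu s_\nu|\chi_{r\nu}|^2$. The term $\nu=r$ gives an odd integrand in (16) and drops out. What remains is the elastic current

$$j_{\rm el}=\frac2\pi\int_0^\infty d\omega\;\omega J_lJ_r\,|\chi_{rl}(\omega)|^2\,(n_l-n_r). \tag{17}$$

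Now write $(q_n^0)^3=\,:\!(q_n^0)^3\!:+\,3\sigma_n^2q_n^0$ in (11), with $\sigma_n^2=\langle(q_n^0)^2\rangle$. The second term gives

$$\chi_{rl}=G_{rl}-3\kappa\sum_nG_{rn}\sigma_n^2G_{nl}+O(\kappa^2), \tag{18}$$

with the error measured in $L^2(s_l\,d\omega)$. The normal-ordered term creates three quanta and gives $j_{\rm in}=\kappa^2j_4+O(\kappa^3)$, where

$$j_4=12\pi\sum_{\nu_1\nu_2\nu_3}\int d^4\epsilon\;\delta\Big(\sum_{i=0}^3\epsilon_i\Big)\,\epsilon_0\,|\mathcal A|^2\prod_{i=0}^3s_{\nu_i}(\epsilon_i),\qquad\mathcal A=\sum_n\overline{G_{nr}(\epsilon_0)}\prod_{i=1}^3G_{n\nu_i}(\epsilon_i). \tag{19}$$

Here $\nu_0=r$, and the prefactor is $2\pi$ from (16) times $3!$ pairings.

Reversing all frequencies $\epsilon_i$ leaves $|\mathcal A|$ unchanged. The integrand may therefore be multiplied by

$$\tfrac12\Big[1-\exp\Big(-\sum_i\beta_{\nu_i}\epsilon_i\Big)\Big] \tag{20}$$

without changing the integral, with zero temperature understood as a limit. Two consequences will be used below. The term in which all four phonons belong to the right reservoir vanishes. For the term with three left phonons, the exponent contains $(\beta_r-\beta_l)\epsilon_0$, so the integrand is non-negative when the left reservoir is hotter.

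## 4. Test of the approach

*a) Known limits*

For $\kappa=0$ one has $\chi=G$ and $j_{\rm in}=0$, and (17) is the Landauer formula of the harmonic chain [23]. For equal temperatures, (17) vanishes, and so does the factor (20) on the energy shell.

*b) The cumulant truncation*

Applied to the reservoirs (2), the closure of [1] describes a harmonic chain with self-consistent frequencies $\tilde\omega_n^2=\omega_n^2+3\kappa\langle q_n^2\rangle$. We take the solution that is continuous at $\kappa=0$. Its current $j_{\rm G}$ is (17) with $\chi$ replaced by the corresponding Green's function $\tilde G$. The expansion of $\tilde G$ agrees with (18), so that

$$j=j_{\rm G}+O(\kappa^2). \tag{21}$$

The closure is thus exact at first order, for any damping and temperature.

For $M\ge5$ the next order follows by linearizing the polynomial iteration in a c-number force $x$:

$$\delta q=G*\big[x-\kappa(\delta q\,q^2+q\,\delta q\,q+q^2\,\delta q)\big].$$

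We iterate twice and apply Wick's theorem. The equal-time contractions rebuild $\tilde G$. The other contractions give $6\kappa^2G_{nm}(W^2+|W|^2+\overline W^2)$, where $W=\langle q_n^0(t)q_m^0(0)\rangle=C_{nm}-\frac i2G_{nm}$ and $C_{nm}$ is the symmetrized correlation. This is the familiar second-order self-energy [19],

$$\chi=\tilde G+\kappa^2G\Sigma G+O(\kappa^3),\qquad\Sigma_{nm}(t)=18\,G_{nm}C_{nm}^2-\tfrac32G_{nm}^3 .$$

The complete leading error of the closure is therefore

$$j-j_{\rm G}=\kappa^2j_4+\frac{4\kappa^2}{\pi}\int_0^\infty d\omega\,\omega J_lJ_r\,{\rm Re}\big[\overline{G_{rl}}\,(G\Sigma G)_{rl}\big](n_l-n_r)+O(\kappa^3). \tag{22}$$

The second term is small whenever the harmonic transmission is small, but $j_4$ need not be. This observation underlies the diode.

## 5. Rectification of quantum heat transport: two-segment chains

Let $N=2L$ and label the sites $n=-L+1,\dots,L$. We choose $\omega_n=\omega_-$ for $n\le0$ and $\omega_n=\Omega_-$ for $n\ge1$, with $\mu$ and $\kappa$ uniform. The two segments have the phonon bands $[\omega_-,\omega_+]$ and $[\Omega_-,\Omega_+]$, where $\omega_+^2=\omega_-^2+4\mu$ and $\Omega_+^2=\Omega_-^2+4\mu$. We require

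$$\Omega_+-\Omega_-\;<\;\Omega_--\omega_+\;<\;\omega_+-\omega_-,\qquad\Omega_+<3\omega_- . \tag{23}$$

The gap is thus wider than the right band and narrower than the left one.

These conditions are easy to meet. Take $\omega_-=1$ and $\mu=0.3$, as in [1], and $\Omega_-=1.85$. Then $\omega_+\approx1.483$ and $\Omega_+=2.15$, and (23) reads $0.300<0.367<0.483$ and $2.15<3$.

The mechanism is as follows. The gap blocks elastic transport. Two left phonons can collide at the interface and produce one left and one right phonon. A right phonon, however, can cross only by colliding with a left one, and a cold left reservoir supplies none. Segmented chains go back to [2, 3], and blocking by an unoccupied level is the principle of the qutrit diode [8]. Here the blocking follows from four-phonon kinematics, and neither band shifts nor narrow resonances are needed.

*a) Selection rules*

Fix $\delta>0$ so small that (23) still holds when both bands are widened by $\delta$ on each side. Call the widened bands $I_l$ and $I_r$. For $L\ge L_0$, Appendix B establishes

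$$Z\le CL^{11} \tag{24}$$

and, at every site $n$,

$$G_{nl}(\omega)\,G_{nr}(\omega')=O(e^{-cL})\qquad\text{unless}\quad|\omega|\in I_l\ \text{ and }\ |\omega'|\in I_r . \tag{25}$$

Since $I_l$ and $I_r$ are disjoint, both explicit terms in (18) are $O(e^{-cL})$. For the first one, this is shown directly in Appendix B. Hence

$$j_{\rm el}=O(e^{-cL}+\kappa^4). \tag{26}$$

In (19), only terms with phonons from both reservoirs survive. By (25), and up to $O(e^{-cL})$, each phonon in such a term lies in the widened band of its own side. Energy conservation then leaves two processes:

| Process | Condition (for $\delta\to0$) | Under (23) |
|---|---|---|
| one phonon $\leftrightarrow$ three phonons | $3\omega_-\le\Omega_+$ | forbidden |
| $ll\leftrightarrow rr$ | $\omega_+\ge\Omega_-$ | forbidden |
| $lr\leftrightarrow rr$ | $\Omega_+-\Omega_-\ge\Omega_--\omega_+$ | forbidden |
| $ll\leftrightarrow lr$ | $\omega_+-\omega_-\ge\Omega_--\omega_+$ | allowed |
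| $lr\leftrightarrow lr$ | none | allowed |

*b) Reverse and forward currents*

Let $\beta_h<\beta_c\le\infty$ be the inverse temperatures, and put

$$\mathcal B=e^{-\beta_c(\omega_--\delta)-\beta_h(\Omega_--\delta)}.$$

First let the left reservoir be cold. Each allowed process absorbs two phonons, at least one of them from the left. If the other comes from the right, the Bose factors are at most $C\mathcal B$. If both come from the left, their total energy is at least $\omega_-+\Omega_--2\delta$, and the same bound holds. Therefore $j_4=O(\mathcal B+e^{-cL})$.

Now let the left reservoir be hot. The process $lr\leftrightarrow lr$ has Bose factors of at most $Ce^{-\beta_h(\omega_--\delta)-\beta_c(\Omega_--\delta)}\le C\mathcal B$. The term with three left phonons has a non-negative integrand by (20), so it is bounded below by its contribution from any subregion.

Write the frequencies as $(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)=(\Omega,-\varpi_1,-\varpi_2,\varpi_3)$, with $\varpi_1+\varpi_2=\varpi_3+\Omega$. Consider the region where all four lie inside their bands and

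$$\varpi_3<\omega_-+\delta/2,\qquad\Omega<\Omega_-+\delta/2 . \tag{27}$$

It is open and non-empty by (23). Appendix C shows that it contains a ball, independent of $L$, on which $|\mathcal A|\ge c$ for all $L\ge L_0$. On this ball the Bose factors are at least $e^{-\beta_h(\omega_-+\Omega_-+\delta)}$. Together with (26), this proves the main result.

**Result 3.** *Assume (23), and fix $\gamma_l,\gamma_r,\omega_c>0$, a bound $T_{\max}$, and a sufficiently small $\delta>0$. There are constants $L_0,C,c,p$ such that, for all $L\ge L_0$, $|\kappa|\le1/(CL^p)$ and $0\le T_c<T_h\le T_{\max}$,*

$$j_{\rm hc}\ge c\,\kappa^2\big[1-e^{-(\beta_c-\beta_h)\Omega_-}\big]e^{-\beta_h(\omega_-+\Omega_-+\delta)}-\mathcal E,\qquad|j_{\rm ch}|\le\mathcal E, \tag{28}$$

$$\mathcal E=CL^p\big(\kappa^2\mathcal B+|\kappa|^3+e^{-cL}\big).$$

*This holds in the steady state of the force (10), for any fixed $M\ge3$ and either sign of $\kappa$. It also holds for the quartic chain with $\kappa>0$ throughout the time window (14), for any fixed $a\ge4$.*

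*c) Ideal rectification with a reservoir at zero temperature*

For $T_c=0$, the setting mostly studied in [1], one has $\mathcal B=0$. The reverse current then admits a sharper bound.

By the mirror image of (16), the heat entering the cold left reservoir is $\langle q_l\Psi,h_l(\mathcal L)q_l\Psi\rangle$. At zero temperature $h_l\ge0$, so the square root of this expression is a seminorm of $q_l\Psi$. We evaluate it on the explicit terms in (11):

- Components containing only left quanta do not contribute, because these quanta have positive frequency, where $h_l=0$.
- The component with a single right quantum is $O(e^{-cL})$, as in (26).
- The other three-quantum components are $O(e^{-cL})$, because both allowed processes would have to absorb a left phonon.

The remainder in (11) is $O(\kappa^2)$, and thus $|j_{\rm ch}|=O(\kappa^4+e^{-cL})$.

Fix $T_h$. By (28), $j_{\rm hc}\ge c\kappa^2$ once $L^p(|\kappa|+e^{-cL}/\kappa^2)$ is small. Since $1-\alpha\le2|j_{\rm ch}|/j_{\rm hc}$, we find

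$$1-\alpha\le CL^p\Big(\kappa^2+\frac{e^{-cL}}{\kappa^2}\Big). \tag{29}$$

Taking $\kappa=L^{-p'}$ with $p'$ large gives $\alpha\to1$, with a forward current that decreases only as a power of $L$. Taking $\kappa=e^{-cL/4}$ makes $1-\alpha$ exponentially small in $L$. In both cases the frequencies, the coupling $\mu$, the damping constants and $T_h$ stay fixed.

The cumulant truncation misses this effect entirely. Its frequency shifts are $O(\kappa)$ and leave the gap open, so $j_{\rm G}=O(e^{-cL})$ for both directions of the bias (Appendix B). For $\kappa=L^{-p'}$ it underestimates the forward current by a factor exponential in $L$, although the nonlinearity is arbitrarily weak.

*d) Ideal rectification at two finite temperatures*

Now let any $T_h>T_c>0$ be given, and put $\tau=T_h/T_c$. We multiply $\omega_-$, $\Omega_-$, $\gamma_\nu$ and $\omega_c$ by a factor $\lambda$, and $\mu$ by $\lambda^2$. This preserves (23) and the ratios of damping to frequency. In the rescaled units the inverse temperatures are $\beta=\lambda/T_h$ and $\tau\beta$.

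Choose $\delta$ so small that $\tau(\omega_--\delta)>\omega_-+2\delta$. Set $\kappa=e^{-\beta(\omega_-+\Omega_-+\delta+1)}$, and let $L$ be the smallest integer with $e^{-cL}\le\kappa^3$. Then $L$ grows linearly with $\beta$, and Result 3 applies for large $\lambda$. Dividing $\mathcal E$ by the leading term in (28) gives

$$1-\alpha\le C\beta^p\Big(e^{-\beta[\tau(\omega_--\delta)-\omega_--2\delta]}+e^{-\beta}\Big)\;\longrightarrow\;0\qquad(\lambda\to\infty). \tag{30}$$

Hence, for every pair of distinct temperatures and every ratio of damping to oscillator frequency, the supremum of $\alpha$ over the chains (1) is one.

## 6. Summary and Outlook

We have derived error bounds for heat transfer through weakly nonlinear quantum chains at arbitrary damping and temperature. They show that the cumulant truncation of [1] is exact at first order in the anharmonicity, and (22) gives its complete leading error. The four-phonon part of this error dominates when two segments have disjoint bands. Under the conditions (23) it carries heat essentially in one direction only. The rectification of 15%–20% found in [1] is therefore not a limit of the model, which contains diodes arbitrarily close to ideal.

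Three limitations remain. The admissible anharmonicity decreases with the chain length, so the moderate values studied numerically in [1] are not covered. The constants have not been optimized, and the forward current tends to zero in the limits (29) and (30). Finally, the limit $t\to\infty$ is established for Josephson-type forces, whereas the strictly quartic chain is controlled up to times $\kappa^{-a}$ with $a$ arbitrary. The best rectification attainable at a prescribed forward current, and the influence of disorder, are natural next questions.

## Appendix A. Moment bounds and expansion

Let $\Lambda=(1+\sum_\nu\int b_\nu^\dagger b_\nu\,d\omega)^{1/2}$. For integers $\ell,d\ge0$ define $\|X\|_{\ell,d}=\|\Lambda^\ell X\Lambda^{-\ell-d}\|$. These norms satisfy

$$\|XY\|_{\ell,d+d'}\le\|X\|_{\ell,d}\|Y\|_{\ell+d,d'},\qquad\|X\Psi\|\le\|X\|_{0,d}.$$

At any given order, only finitely many $\ell$ and $d$ are needed.

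On the sector with $k$ quanta, $q^0$ has norm at most $Cg\sqrt{k+1}$. Conjugation with $\Lambda^\ell$ multiplies its creation and annihilation parts by factors that differ from one by at most $C/(k+1)$. Hence, uniformly in time,

$$\|q^0\|_{\ell,1}\le Cg,\qquad\|\Lambda^\ell q^0\Lambda^{-\ell}-q^0\|\le Cg .$$

Suppose that $\|u\|_{\ell,0}\le1$. Then $\Lambda^\ell(q^0+u)\Lambda^{-\ell}$ differs from the self-adjoint operator $q^0$ by an operator of norm at most $Cg+1$. The Dyson series gives

$$\|e^{ik(q^0+u)}\|_{\ell,0}\le e^{|k|(Cg+1)}. \tag{A.1}$$

The wave numbers in (10) are at most $M|\kappa|^{1/4}$, so for weak anharmonicity the right-hand side is at most 2. The next iterate $u'=-G*F_M(q^0+u)$ then obeys $\|u'\|_{\ell,0}\le2gB_0\le1$.

The bound is thus preserved by the iteration and passes to its limit, for either lower limit of the time integral. It follows that $\|q\|_{\ell,1}=O(1)$, which gives the moment bounds in (11).

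Next, the Taylor remainder of $\sin y$ after the term of order $2M-1$ is

$$\pm\frac{y^{2M+1}}{(2M)!}\int_0^1(1-\theta)^{2M}\cos(\theta y)\,d\theta .$$

Together with (A.1), this yields

$$\|F_M(q)-\kappa q^3\|_{\ell,2M+1}=O\big(|\kappa|^{(M+1)/2}\big). \tag{A.2}$$

In particular, $\|q-q^0\|_{\ell,2M+1}=O(\kappa)$. For any approximation $q'$ one has

$$q^3-q'^3=(q-q')q^2+q'(q-q')q+q'^2(q-q').$$

Each step of the polynomial iteration therefore reduces the error by a factor $O(\kappa)$, at the cost of a finite increase of $d$, and adds the error (A.2). After $k$ steps the error is $O(\kappa^{k+1})$ if $M\ge2k+1$. Replacing $G$ by $\dot G$ in the last step gives the same for $p$.

## Appendix B. Green's function of the two-segment chain

*a) Polynomial bound*

We first show that, for real $\omega$,

$$\|G(\omega)\|\le\frac{CL^5}{1+\omega^2}. \tag{B.1}$$

For small $|\omega|$, $D$ is close to $K\ge\omega_-^2$. For large $|\omega|$ it is dominated by $-\omega^2$. In the remaining bounded range, $|J_\nu|\ge c$.

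In that range let $Dv=f$ with $\|v\|=1$ and $\|f\|=\varepsilon\le1$. The imaginary part of $v^\dagger Dv$ gives $|v_l|,|v_r|\le C\sqrt\varepsilon$. The equations at the end sites give the same bound at their neighbours.

Let $K'$ be the restriction of $K$ to the $2L-2$ interior sites. Its left and right diagonal blocks have spectra in $[\omega_-^2,\omega_+^2]$ and $[\Omega_-^2,\Omega_+^2]$, and $\omega_-^2\le K'\le\Omega_+^2$. By the min-max principle, $K'$ has $L-1$ eigenvalues in each of these intervals, and so none in the gap. There are two cases.

1. If $\omega^2$ is at least $L^{-2}$ away from both intervals, inverting $K'-\omega^2$ gives $\|v\|\le CL^2\sqrt\varepsilon$.
2. Otherwise $\omega^2$ is within $L^{-2}$ of one interval, say the left one. The transfer matrices of the left segment consist of Chebyshev polynomials of degree at most $L$, with argument of modulus at most $1+CL^{-2}$. They are bounded by $CL$, so recursion from the left end gives $|v_n|\le CL^2\sqrt\varepsilon$ for $n\le1$. The right block of $K'-\omega^2$ has a bounded inverse, and thus $\|v\|\le CL^{5/2}\sqrt\varepsilon$.

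In both cases $\varepsilon\ge cL^{-5}$, which proves (B.1).

For $0\le y\le\Gamma=cL^{-5}$ one has $\|D(\omega-iy)-D(\omega)\|\le Cy(1+|\omega|)$. The bound (B.1) therefore extends to this strip, and shifting the Fourier contour gives $\|G(t)\|\le CL^5e^{-\Gamma t}$. The same holds for $\dot G$, after subtracting $(1-i\omega)^{-2}$ from $G(\omega)$ to remove the slowly decaying tail. Hence (7) holds with $g\le CL^{11}$, which is (24).

*b) Exponential decay*

Let $v$ be the column $G_{\cdot l}(\omega)$ or $G_{\cdot r}(\omega)$, and suppose $|\omega|\notin I_l$. On the interior of the left segment, $|D_{nn}|\ge\mu(\theta+\theta^{-1})$ for some fixed $\theta<1$. Hence $|v_n|\le(|v_{n-1}|+|v_{n+1}|)/(\theta+\theta^{-1})$. The discrete maximum principle gives

$$|v_n|\le\theta^{\,n+L-1}|v_l|+\theta^{\,1-n}|v_1| .$$

So $v$ is $O(\theta^{L/2})$ at the middle of that segment.

Cut the chain there, and let $v'$ be the part of $v$ on the side away from its source. Then $Dv'$ is supported at the cut and is $O(\theta^{L/2})$. By (B.1), $v'=G\,Dv'=O(\theta^{L/2})$. The same argument applies to the right segment.

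Thus, up to $O(e^{-cL})$, a wave does not pass the middle of a segment whose widened band does not contain its frequency. Every frequency lies outside at least one of the two bands, so $G_{rl}=O(e^{-cL})$.

If $|\omega|\notin I_l$, the wave $G_{nl}(\omega)$ is confined to the leftmost quarter of the chain. No wave $G_{nr}(\omega')$ reaches that quarter, since it is stopped in one of the two segments. The case $|\omega'|\notin I_r$ is symmetric. This proves (25).

The argument uses only (B.1) and diagonal dominance. Both survive frequency shifts of size $O(\kappa)$ for weak anharmonicity, so $\tilde G_{rl}=O(e^{-cL})$ as well.

## Appendix C. Lower bound on the four-phonon amplitude

*a) Reduction to an infinite chain*

For $0<\omega<\Omega_-$ and $\Omega>\omega_+$, define $z,w\in(0,1)$ by

$$z+z^{-1}=2+\frac{\Omega_-^2-\omega^2}{\mu},\qquad w+w^{-1}=\frac{\Omega^2-\omega_-^2}{\mu}-2 .$$

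The function $z$ increases with $\omega$, and $w$ decreases with $\Omega$. Let $x_n(\omega)$ and $y_n(\Omega)$ be the real solutions of the harmonic recursion on the infinite two-segment chain with

$$x_n=z^n\quad(n\ge0),\qquad y_n=(-w)^{1-n}\quad(n\le1).$$

Let $\omega$ lie in a compact subset of the open left band, and put $v=G_{\cdot l}(\omega)$. By Appendix B, $v_r=O(e^{-cL})$. The maximum principle then gives $v_n=v_0z^n+O(e^{-cL})$ on the right segment.

On the left segment the transfer matrices are uniformly bounded. Hence $v_n=v_0x_n+O(e^{-cL})$ for all $n$, with $x_n$ bounded. The source equation $(Dv)_l=1$ forces $|v_0|\ge c$ for large $L$.

In the same way, $G_{nr}(\Omega)=v_1'\,y_n(\Omega)+O(e^{-cL})$ with $|v_1'|\ge c$ inside the right band. On compact subsets of the region (27) we thus have

$$|\mathcal A|\ge c\,|\mathcal A_\infty|-O(e^{-cL}),\qquad\mathcal A_\infty=\sum_{n\in\mathbb Z}y_n(\Omega)\,x_n(\varpi_1)x_n(\varpi_2)x_n(\varpi_3). \tag{C.1}$$

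It remains to exclude that the contributions of the sites cancel in $\mathcal A_\infty$.

*b) Absence of cancellation*

Consider the convex open set of triples $(\varpi_1,\varpi_2,\varpi_3)$ with

$$\omega_-<\varpi_3<\varpi_1<\omega_+,\qquad\omega_-<\varpi_2<\Omega_-,\qquad\omega_+<\Omega=\varpi_1+\varpi_2-\varpi_3<\Omega_+ .$$

It contains the region (27), and on it $\Omega>\varpi_2$.

For $n\to-\infty$, the terms of (C.1) decay with ratio $w(\Omega)/w(\varpi_2)<1$, where $w(\varpi_2)$ is read as 1 inside the left band. For $n\to\infty$, they decay with ratio $z(\varpi_1)z(\varpi_2)z(\varpi_3)/z(\Omega)<1$, where $z(\Omega)$ is read as 1 inside the right band. These strict inequalities persist in small complex neighbourhoods. Hence $\mathcal A_\infty$ is real analytic on the whole set.

Now fix $\varpi_3$ inside the left band and $\varpi_2$ in the gap. Put $\varpi_1=\varpi_3+\varepsilon$, so that $\Omega=\varpi_2+\varepsilon$, and let $\varepsilon\downarrow0$. The sum over $n>0$ stays bounded. For $n=-m\le0$,

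$$x_{-m}(\varpi_2)=c_+(-w)^{-m}+c_-(-w)^m,\qquad c_+=\frac{1+zw}{1-w^2}>0,$$

with $z$ and $w$ evaluated at $\varpi_2$. The other two waves have the form $x_{-m}(\varpi_i)=R_i\cos(k_im+\vartheta_i)$ for $i=1,3$, with $R_i\ne0$ and $0<k_i<\pi$.

Put $\rho=w(\Omega)/w(\varpi_2)$. Up to terms that stay bounded,

$$\mathcal A_\infty=-\frac{w(\Omega)\,c_+R_1R_3}{2}\;{\rm Re}\,\frac{e^{i(\vartheta_1-\vartheta_3)}}{1-\rho\,e^{i(k_1-k_3)}} .$$

To first order in $\varepsilon$, one has $\rho=1-\lambda_1\varepsilon$ with $\lambda_1>0$ and $k_1-k_3=\lambda_2\varepsilon$, while $\vartheta_1-\vartheta_3\to0$. The real part therefore diverges as $\lambda_1/[(\lambda_1^2+\lambda_2^2)\varepsilon]$.

Thus $\mathcal A_\infty$ is not identically zero and, being analytic, cannot vanish on any open set. The region (27) contains a closed ball on which $|\mathcal A_\infty|\ge c$. By (C.1), $|\mathcal A|\ge c$ on this ball for all $L\ge L_0$.
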